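\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={6.5in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\Ex{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\bZ{\mathbf{Z}}
\def\one{\mathbf{1}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}

\begin{document}

\title{Ramsey goodness of non-expanding graphs of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected graph $H$ on $N$ vertices is $F$-good if $r(F,H)=(\chi(F)-1)(N-1)+\sigma(F)$, which is the trivial lower bound. We give a general criterion for goodness in which the degrees of $H$ may grow. If $H$ has maximum degree $\Delta$, it suffices that some random partition of $V(H)$ into parts of size at most $N\exp(-(\log\Delta)^C)$ cuts each edge with probability at most $\Delta^{-o(1)}$. When $\chi(H)$ is bounded, probability $(\log\Delta)^{-C}$ is enough, and both bounds are then best possible up to the value of $C=C(F,\chi(H))$. The criterion contains the theorem of Fiz Pontiveros, Griffiths, Morris, Saxton and Skokan on hypercubes and the theorems of Allen, Brightwell and Skokan on goodness of graphs of small bandwidth. It also applies to Cartesian products of many arbitrary graphs, and to every connected edge-transitive graph that has one small set with small edge boundary.
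\end{abstract}

\maketitle

\section{Introduction}

For graphs $F$ and $H$, the \emph{Ramsey number} $r(F,H)$ is the least $n$ for which each red-blue colouring of the edges of $K_n$ has a blue $F$ or a red $H$. Exact values are rare, and most of the known ones come from a single construction. Burr and Erd\H{o}s~\cite{BE} asked in 1983 which sparse graphs make this construction optimal. For graphs of bounded degree the answer is governed by expansion. Here we prove that poor expansion remains sufficient when the degree is unbounded, and we determine up to the exponents of two logarithms how poor it has to be for graphs of bounded chromatic number.

Write $\sigma(F)$ for the least size of a colour class in a proper $\chi(F)$-colouring of $F$, and let $H$ be connected, with $N>\sigma(F)$ vertices. Join $\chi(F)-1$ red cliques of order $N-1$ and one of order $\sigma(F)-1$ by blue edges. As Burr~\cite{Burr} observed, this gives
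\begin{equation}\label{eq:good}
r(F,H)\,\ge\,\big(\chi(F)-1\big)(N-1)+\sigma(F),
\end{equation}
and $H$ is called \emph{$F$-good} if equality holds. Chv\'atal~\cite{Ch} showed that trees are $K_s$-good. Burr and Erd\H{o}s conjectured the same for all large connected graphs of bounded degree, but Brandt~\cite{Br} found that expanders are counterexamples. In the other direction, Allen, Brightwell and Skokan~\cite{ABS} proved that large connected graphs are $F$-good if they have bounded degree and bandwidth $o(N)$, or bandwidth $o(\log N/\log\log N)$. Nikiforov and Rousseau~\cite{NR} proved $K_s$-goodness for graphs of bounded degeneracy with polynomially small separators.

These results all fail to cover the hypercube $Q_n$, whose degree grows and whose separators are almost linear in size. Conlon, Fox, Lee and Sudakov~\cite{CFLS} determined $r(K_s,Q_n)$ up to a constant factor, and Fiz Pontiveros, Griffiths, Morris, Saxton and Skokan~\cite{FGMSS} then proved that $Q_n$ is $F$-good for all large $n$. Both proofs depend on the way in which $Q_n$ splits into subcubes, each vertex having very few neighbours outside its own subcube. They therefore leave open which property of the cube is responsible for its goodness. Recent general bounds, such as that of Dragani\'c and Sudakov~\cite{DS}, do not decide this, since they lose a factor that grows with the degree.

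We shall show that the following property is enough. It is a quantitative form of the fractional fragility of Dvo\v{r}\'ak~\cite{Dv} and the weighted hyperfiniteness of Elek and Tim\'ar~\cite{ET}. An edge is \emph{cut} by a partition if its ends lie in different parts.

\begin{defn}
A graph $H$ is \emph{$(M,\delta)$-fragile} if there is a random partition of $V(H)$ into parts of size at most $M$ such that every edge, with at most $M$ exceptions, is cut with probability at most $\delta$.
\end{defn}

\begin{thm}\label{thm:main}
For every graph $F$ with at least one edge there is a constant $C$ with the following property. Let $\Delta\ge C$, let $H$ be a connected graph with $N$ vertices and maximum degree at most $\Delta$, and set $k=\min\{\chi(H),\lceil\sqrt{\log\Delta}\,\rceil\}$. If $H$ is $(M,\delta)$-fragile, where
\begin{equation}\label{eq:Mdelta}
M=N\exp\big(-(\log\Delta)^C\big)\qquad\text{and}\qquad\delta=(\log\Delta)^{-Ck},
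\end{equation}
then $r(F,H)=(\chi(F)-1)(N-1)+\sigma(F)$.
\end{thm}

Note that $\delta=\Delta^{-o(1)}$ in all cases. The hypothesis is usually easy to check.

\begin{cor}\label{cor:main}
With the notation of Theorem~\ref{thm:main}, a connected graph $H$ of maximum degree at most $\Delta$ is $F$-good in each of the following cases.
\begin{itemize}
\item[$(a)$] $H$ is edge-transitive, and some non-empty set $S$ of at most $M$ vertices satisfies $e(S,V(H)\setminus S)\le\delta\, e(S)$.
\item[$(b)$] $H$ is a Cartesian product of at least $2(\log\Delta)^C/\delta$ graphs, each having at least two vertices.
\item[$(c)$] $H$ has a tree-decomposition with bags of size at most $M^2/(\Delta N)$.
\end{itemize}
\end{cor}

Part~$(b)$ contains the theorem of~\cite{FGMSS}, and shows that the factors $K_2$ of the cube can be replaced by arbitrary connected bipartite graphs of maximum degree at most $\exp(n^c)$, for some $c=c(F)>0$. Part~$(c)$ contains the two results of~\cite{ABS} quoted above. Part~$(a)$ covers, for example, the Johnson graph $J(2n,n)$ and the Cayley graph of $S_n$ generated by all transpositions, for large $n$. Neither bound in~\eqref{eq:Mdelta} can be improved by much, even for bipartite $H$ and $F=K_3$.

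\begin{prop}\label{prop:sharp}
There are arbitrarily large $\Delta$ for which each of the following can be achieved by a connected bipartite graph $H$ of maximum degree at most $\Delta$ that is not $K_3$-good.
\begin{itemize}
\item[$(a)$] $H$ is $\big(\eps N,O(\log\log\Delta/\log\Delta)\big)$-fragile, where $\eps=\eps(\Delta)>0$ is arbitrary.
\item[$(b)$] $H$ is $(\Delta^{-1/20}N,\Delta^{-1/20})$-fragile.
\end{itemize}
\end{prop}

We do not know whether the factor $k$ in~\eqref{eq:Mdelta} is needed. Theorem~\ref{thm:main} also does not contain the theorem of~\cite{NR}, which allows vertices of linear degree, and it does not determine the least $n$ for which $Q_n$ is $K_s$-good.

The proof runs as follows. As in~\cite{FGMSS}, we split almost all of the host colouring into \emph{cells} with very few blue edges, and we link two cells if they robustly contain a pair of subsets with very few blue edges between them. After a thin boundary has been removed from $H$, the small remaining components can be distributed among the cells along such links. The real problem is to embed the boundary. It is far larger than a cell, and each of its vertices may have $\Delta$ neighbours in other parts of $H$.

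To deal with this we prove that a $K_s$-free graph has a family of fairly large, nearly empty rectangles that covers many pairs of vertices \emph{evenly}. We cut $H$ into pieces, each adjacent to few earlier pieces, and represent each piece by a single random vertex of the host. For each pair of adjacent pieces we choose a rectangle containing their two representatives. A vertex of $H$ is then embedded in the intersection of the sides of the relevant rectangles. These intersections are much too small to inherit the sparseness of a rectangle automatically, but the evenness of the cover shows that they almost always do.

Section~\ref{sec:cover} contains the covering result, and Section~\ref{sec:pieces} the decomposition of $H$. We embed the boundary in Section~\ref{sec:boundary}. In Section~\ref{sec:proof} we complete the proof of Theorem~\ref{thm:main}, and prove Corollary~\ref{cor:main} and Proposition~\ref{prop:sharp}.

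\subsection*{Notation}
The blue neighbourhood of a vertex $v$ is $N_B(v)$. For non-empty sets $X$ and $Y$, not necessarily disjoint, $d_B(X,Y)$ is the proportion of pairs in $X\times Y$ that are blue edges. The \emph{blue degree} of a set is the maximum degree of the blue graph that it induces. Norms of functions on finite sets refer to the uniform probability measure, distances in $\RR^m$ refer to $\|\cdot\|_\infty$, and logarithms are natural.

From Section~\ref{sec:pieces} onwards, $F$ and $H$ are as in Theorem~\ref{thm:main}, $s=v(F)$, and
\begin{gather*}
\ell=\log\Delta,\qquad q=\lfloor2\ell\rfloor,\qquad\eta=\ell^{-4s^2},\qquad\Lambda=\ell^{5s^2},\\
T=\ell^{8s^2},\qquad D=T^{11s},\qquad m=\lceil D^4\rceil,\qquad M_1=e^{-m/3}N.
\end{gather*}
We take $C$ so large that $M\le e^{-m}N$ and $\delta\le m^{-41k}$, and so that $\Delta$ is as large as we need in terms of $s$. Since $M\ge1$, we have $N\ge e^m$. It is useful to remember that $m^k=\Delta^{o(1)}$, while $\ell^{\ell}$ exceeds every fixed power of $\Delta$.

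\section{Covering $K_s$-free graphs by sparse rectangles}\label{sec:cover}

Our structural tool is the following proposition. The important point is that the bound in~$(b)$ does not depend on $T$, although the rectangles are extremely sparse.

\begin{prop}\label{prop:cover}
Let $s\ge2$, let $T\ge T_0(s)$, and set $\theta=T^{-1/(4s^2)}$. For every two-coloured complete graph with vertex set $V$ and no blue $K_s$, there is a symmetric function $W=\sum_\kappa c_\kappa\one_{X_\kappa\times Y_\kappa}$ on $V^2$, with all $c_\kappa>0$, such that:
\begin{itemize}
\item[$(a)$] $|X_\kappa|,|Y_\kappa|\ge\exp(-T^{10s})|V|$ and $d_B(X_\kappa,Y_\kappa)\le e^{-T}$ for every $\kappa$.
\item[$(b)$] $\|W\|_T\le s^2$.
\item[$(c)$] Some $A_0\subset V$ with $|A_0|\ge(\theta/2)^s|V|$ has $W\ge T^{-1/2}$ on all but at most $\theta|A_0|^2$ pairs in $A_0^2$.
\end{itemize}
\end{prop}

A \emph{box} is a product of non-empty vertex sets, called its \emph{sides}. By duality it will suffice to find one suitable box on which a given test function is not too large. We shall find it inside the blue neighbourhood of a vertex, after passing to pairs of sets on which the blue density cannot be increased. This use of `spread' pairs comes from the work of Kelley and Meka~\cite{KM}, and its versions for graphs in~\cite{KLM,FHHK}.

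\begin{lemma}\label{lem:box}
Let $s\ge2$ and $T\ge T_0(s)$. Suppose that no element of the box $\bX=X_1\times\dots\times X_s$ forms a blue $K_s$, and let $\psi\ge0$ be a function on $\bX$ with $\Ex_{\bX}\psi^{1+1/T}\le1$. Then there is a box $\bX'\subset\bX$, two of whose sides have blue density at most $e^{-T}$, such that
\[
|\bX'|\ge\exp(-T^{10s})|\bX|\qquad\text{and}\qquad\Ex_{\bX'}\psi\le1+1/T.
\]
\end{lemma}

\begin{proof}
We use induction on $s$. If $s=2$ we may take $\bX'=\bX$, so let $s\ge3$. For a box $\bZ\subset\bX$ write $\Phi(\bZ)=\Ex_{\bZ}\psi^{1+1/T}$. Choose $\bY=Y_1\times\dots\times Y_s\subset\bX$ to minimise $\Phi(\bY)+T^{-9s}\log(|\bX|/|\bY|)$. Then $\mu:=\Phi(\bY)\le1$ and $|\bY|\ge\exp(-T^{9s})|\bX|$. Setting $\beta_j=T^{-3(s+1-j)}$, we also have
\begin{equation}\label{eq:min}
\Phi(\bZ)\ge\mu-\beta_1\quad\text{for every box $\bZ\subset\bY$ with }|\bZ|\ge\exp(-T^{6s})|\bY|.
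\end{equation}
The \emph{slice} of a box at a vertex $z$ of one of its sides is obtained by replacing that side by $\{z\}$.

\begin{claim*}
Let $2\le j\le s$, and let $\bZ\subset\bY$ be a box with $|\bZ|\ge\exp(-T^{6s}/2)|\bY|$ and $\Phi(\bZ)\le\mu+\beta_{j-1}$. In each side of $\bZ$, the proportion $\lambda$ of vertices whose slice has $\Phi>\mu+\beta_j$ is at most $2T^{-3}$.
\end{claim*}

Indeed, $\lambda(\mu+\beta_j)\le\mu+\beta_{j-1}$, so $1-\lambda\ge\beta_j/3$. Thus~\eqref{eq:min} applies to the box left after deleting these vertices, and $\mu+\beta_{j-1}\ge\lambda(\mu+\beta_j)+(1-\lambda)(\mu-\beta_1)$. This gives $\lambda\le2\beta_{j-1}/\beta_j$, as claimed.

Let $U_1$ be the set of vertices of $Y_1$ whose slice in $\bY$ has $\Phi\le\mu+\beta_2$, so that $|U_1|\ge|Y_1|/2$. For $j=2,\dots,s$ we shall choose $U_j\subset U_{j-1}$ and $Z_j\subset Y_j$ so that
\[
\bZ^j=Y_1\times Z_2\times\dots\times Z_j\times Y_{j+1}\times\dots\times Y_s
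\]
has $\Phi(\bZ^j)\le\mu+\beta_j$; here $\bZ^1=\bY$. The total loss in size will be a factor of at most $\exp(3T^{6s-5})$, so the claim will always apply.

Let $Y_j'$ be the set of vertices of $Y_j$ whose slice in $\bZ^{j-1}$ has $\Phi\le\mu+\beta_j$. If $d_B(U_{j-1},Y'_j)\le e^{-T}$, let $\bX'$ be obtained from $\bY$ by replacing $Y_1$ by $U_{j-1}$ and $Y_j$ by $Y_j'$. Then $\Phi(\bX')\le(\mu+\beta_2)/(1-2T^{-3})\le1+1/T$, and we are done by Jensen's inequality.

Otherwise set $\gamma_j=T^{-6(s+1-j)}$, and choose $U_j\subset U_{j-1}$ and $Z_j\subset Y'_j$ to maximise $d_B(U_j,Z_j)\big(|U_j||Z_j|\big)^{\gamma_j}$. Then $\Phi(\bZ^j)\le\mu+\beta_j$, and
\[
\alpha_j:=d_B(U_j,Z_j)\ge e^{-T},\qquad|U_j||Z_j|\ge e^{-T/\gamma_j}|U_{j-1}||Y'_j|.
\]

Suppose that all $s-1$ steps are completed, and put $U=U_s$. Maximality has two consequences for each $j$. First, deleting one vertex from $U_j$ does not increase the objective, so by Bernoulli's inequality
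\begin{equation}\label{eq:mindeg}
|N_B(w)\cap Z_j|\ge(1-\gamma_j)\alpha_j|Z_j|\quad\text{for every }w\in U.
\end{equation}
Second, if $U'\subset U$ and $Z'\subset Z_j$ each have relative size at least $\exp(-T^3)$, then
\begin{equation}\label{eq:spread}
d_B(U',Z')\le\alpha_j\exp\Big(\gamma_j\Big(2T^3+\sum_{i>j}T/\gamma_i\Big)\Big)\le(1+T^{-2})\alpha_j.
\end{equation}
For $z\in Z_2\times\dots\times Z_s$, define
\[
h(z)=\frac{|U\cap N_B(z_2)\cap\dots\cap N_B(z_s)|}{\alpha_2\cdots\alpha_s|U|}\le e^{sT}.
\]
Reveal a uniformly random $z$ one coordinate at a time, and let $U'$ be the common blue neighbourhood in $U$ of the coordinates seen so far. If $|U'|$ ever drops below $\exp(-T^3)|U|$, then $h(z)\le1$. Until it does,~\eqref{eq:spread} shows that $z_j$ has more than $(1+T^{-2})\alpha_j|U'|$ blue neighbours in $U'$ with probability less than $\exp(-T^3)$. Hence
\[
\|h\|_{2T}\le(1+T^{-2})^s+e^{sT}\big(s\exp(-T^3)\big)^{1/(2T)}\le1+2sT^{-2}.
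\]

Now let $\psi'(z)=\Ex_{y\in Y_1}\psi(y,z)$ and $\bZ_w=\prod_{j\ge2}(Z_j\cap N_B(w))$, and set $p=1+1/(3T)$. The exponent conjugate to $(1+1/T)/p$ is $3(T+1)/2\le2T$. By~\eqref{eq:mindeg} and the inequalities of H\"older and Jensen,
\[
\Ex_{w\in U}\,\Ex_{\bZ_w}(\psi')^p\le(1-T^{-6})^{-s}\,\Ex_z\big[h\,(\psi')^p\big]\le(1-T^{-6})^{-s}\|h\|_{2T}\,(1+\beta_s)\le p.
\]
Fix $w\in U$ with $\Ex_{\bZ_w}(\psi')^p\le p$. No element of $\bZ_w$ forms a blue $K_{s-1}$, so we may apply the induction hypothesis to $\bZ_w$ and $\psi'/p$, with $3T$ in place of $T$. Let $\bX'$ be the product of $Y_1$ with the resulting box. Then $\Ex_{\bX'}\psi\le p^2\le1+1/T$, and
\[
\log(|\bX|/|\bX'|)\le T^{9s}+T^{6s}+2sT+(3T)^{10(s-1)}\le T^{10s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Consider the boxes $\bX'\subset V^s$ with $|\bX'|\ge\exp(-T^{10s})|V|^s$ that have two sides of blue density at most $e^{-T}$. Some convex combination $g$ of the functions $(|V|^s/|\bX'|)\one_{\bX'}$ satisfies $\|g\|_{T+1}\le1+1/T$. For otherwise the separation theorem would give a function $\psi$ with $\|\psi\|_{1+1/T}=1$ whose average on every such box exceeds $1+1/T$, and $|\psi|$ would contradict Lemma~\ref{lem:box}.

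Choose one sparse pair of sides in each box, and write $g=\sum_{i<j}g_{ij}$ accordingly. Let $W_{ij}$ be the function on $V^2$ obtained by averaging $g_{ij}$ over all coordinates other than $i$ and $j$, and set $W(a,b)=\sum_{i<j}\big(W_{ij}(a,b)+W_{ij}(b,a)\big)$. Then~$(a)$ holds, and so does~$(b)$, since $\|W_{ij}\|_T\le\|g\|_{T+1}$.

Call a pair \emph{light} if $W<T^{-1/2}$ on it, and let $\cE\subset V^s$ consist of the tuples all of whose pairs are light. As $\Ex g=1$ and $\|g\|_2\le1+1/T$, we have $\Ex|g-1|\le2T^{-1/2}$. Also $\Ex[g_{ij}\one_{\cE}]\le T^{-1/2}$ for each $i<j$. Therefore $|\cE|\le s^2T^{-1/2}|V|^s$.

If~$(c)$ failed, then in every set $X$ with $|X|\ge(\theta/2)^s|V|$ at least $\theta|X|/2$ vertices would have at least $\theta|X|/2$ light neighbours in $X$. Repeatedly choosing such a vertex and passing to its light neighbourhood would give $|\cE|\ge(\theta/2)^{s^2}|V|^s$. This is impossible, as $T^{-1/2}=\theta^{2s^2}$.
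\end{proof}

We shall also use two standard facts. The first is essentially~\cite[Lemma~3.5]{FGMSS}, and the second goes back to Erd\H{o}s and Hajnal~\cite{EH}.

\begin{lemma}\label{lem:sparse}
Let $0<\eps<1$. A $K_s$-free graph on a vertex set $X$ has a set $Y$ with $|Y|\ge\eps^s|X|$ that induces maximum degree at most $\eps|Y|$. For every positive integer $u\le\eps^s|X|/2$, it has a set of size $u$ that induces maximum degree at most $4\eps u$.
\end{lemma}

\begin{proof}
Start with $Y=X$. While some vertex of $Y$ has more than $\eps|Y|$ neighbours in $Y$, replace $Y$ by these neighbours; this happens at most $s-2$ times. By averaging, some $2u$-subset of $Y$ has average degree at most $2\eps u$. Keep its $u$ vertices of least degree.
\end{proof}

\begin{lemma}\label{lem:EH}
Let $F'$ be a graph with at most $s$ vertices, let $0<\eps<1$, and let $X_a$ $(a\in V(F'))$ be disjoint non-empty sets. Suppose that $d_B(Y_a,Y_b)>\eps$ whenever $ab\in E(F')$ and $Y_a\subset X_a$, $Y_b\subset X_b$ have relative size at least $\eps^s/s$. Then there is a blue copy of $F'$ with each $a$ in $X_a$.
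\end{lemma}

\begin{proof}
Embed the vertices in turn, shrinking each set of candidates by a factor of at least $\eps$ at each step. For each later neighbour $b$ of $a$, fewer than a $1/s$ proportion of the candidates for $a$ have blue density at most $\eps$ to the candidates for $b$. So a suitable choice always exists.
\end{proof}

\section{A decomposition of fragile graphs}\label{sec:pieces}

We next cut $H$ into small pieces that interact in a controlled way. Suppose that $V_0\subset V(H)$, and that $H^-=H-V_0$ has been partitioned into \emph{pieces}. Two pieces are \emph{adjacent} if an edge joins them, and \emph{near} if they contain vertices at distance at most $3$ in $H^-$. We write $\cP(x)$ for the set of pieces that meet the closed neighbourhood of $x$ in $H^-$.

\begin{prop}\label{prop:pieces}
There are a set $V_0\subset V(H)$ and an ordered partition of $V(H)\setminus V_0$ into pieces, some of which are called \emph{blocks}, such that:
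\begin{itemize}
\item[$(a)$] $|V_0|\le\ell^{-\ell/2}N$. Each piece has at most $M_1$ vertices, and either all of them have a neighbour in $V_0$ (a \emph{border piece}) or none of them do.
\item[$(b)$] Each piece is adjacent to at most $q$ earlier pieces, and near to at most $e^{\ell^2}$ earlier pieces. Moreover $|\cP(x)\cup\cP(y)|\le q$ for every edge $xy$ of $H^-$.
\item[$(c)$] $\sum_{x\notin V_0}\Lambda^{2|\cP(x)|}\le m^kN$.
\item[$(d)$] No two blocks are adjacent. If $O$ is the set of vertices that lie in no block, then at most $m^{-6k}N$ vertices are within distance $6$ of $O$ in $H$.
\end{itemize}
\end{prop}

The plan is to map $H$ into $\RR^m$ by Gaussian projections, so that almost all edges become very short. This is the usual way to pass from edge expansion to vertex expansion (see~\cite{LRV}). We then partition $\RR^m$ at $k+1$ different scales, using the rounding scheme of Saks and Zhou~\cite{SZ} and Hoza and Klivans~\cite{HK}.

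Set $\alpha=m^{-4}$. For $y\in\RR^m$, let $\xi(y)$ be the least $\xi\in\{0,3\alpha,\dots,3m\alpha\}$ for which every $y_i+\xi$ is at distance more than $\alpha$ from $\ZZ$. This exists, as each coordinate excludes at most one value. Define $z(y)\in\ZZ^m$ by $z(y)_i=\lfloor y_i+\xi(y)\rfloor$, and let $\nu(y)$ be the number of $i$ for which $(y_i,y_i+3m\alpha]$ contains an integer. Each fibre of $z$ has diameter at most $2$.

\begin{lemma}\label{lem:round}
On the ball of radius $\alpha$ about $y$, the function $z$ takes at most $1+\nu(y)$ values. Any two of them differ in at most $\nu(y)$ coordinates, and by at most $1$ in each. If $y$ is uniformly distributed modulo $\ZZ^m$, then $z$ is non-constant on the ball of radius $\beta$ about $y$ with probability at most $8m^2\beta$.
\end{lemma}

\begin{proof}
If $\|y'-y\|_\infty\le\alpha$, then $z(y')_i=\lfloor y_i+\xi(y')\rfloor$ for all $i$, and the first two statements follow. For the third, note that both $\xi$ and $z$ are constant on the ball unless one of the $m(m+1)$ numbers $y_i+3j\alpha$ is within $\beta$ of $\ZZ\pm\alpha$.
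\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pieces}]
Let $\pi(x,y)$ be the probability that $x$ and $y$ lie in the same part of the random partition of $H$. This matrix is positive semidefinite. Let $f\colon V(H)\to\RR^m$ have as its coordinates $m$ independent centred Gaussian processes with covariance $\pi$. Each coordinate of $f(x)-f(y)$ then has variance $2(1-\pi(x,y))$.

Set $\tau=m^{-20k}$, and call an edge $xy$ \emph{long} if $\|f(x)-f(y)\|_\infty>\tau$. Each edge other than the $M$ exceptions is long with probability at most $2m\exp(-\tau^2/4\delta)\le e^{-\ell^2}$. Call an ordered pair $(x,y)$ \emph{close} if $\|f(x)-f(y)\|_\infty\le1/4$. For each $x$ there are at most $2M$ vertices $y$ with $\pi(x,y)>1/2$, and any other $y$ is close to $x$ with probability at most $e^{-m}$. So the expected number of close pairs is at most $3e^{-m}N^2$.

For $0\le j\le k$, let $\rho_j=m^{-5(j+1)}$ and $y_j(x)=f(x)/\rho_j+\omega_j$, where the $\omega_j$ are independent and uniform in $[0,1)^m$. We call $z(y_j(x))$ the \emph{$j$-label} of $x$, and set
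\[
t(x)=\sum_{j=0}^k\big(1+\nu(y_j(x))\big).
\]
The variables $\nu(y_j(x))$ are independent and binomial, each with mean $3m^{-2}$. Hence $\Ex\Lambda^{4t(x)}\le(2\Lambda^4)^{k+1}$, and by Markov's inequality $t(x)>\ell$ with probability at most $\ell^{-\ell}$.

Say that $x$ is \emph{$j$-interior} if $z$ is constant on the ball of radius $\tau/\rho_j$ about $y_j(x)$. By Lemma~\ref{lem:round} this fails with probability at most $m^{-7k}$, even if we multiply the radius by $7$. Give \emph{level} $0$ to every $0$-interior vertex, and treat the other vertices as follows.
\begin{itemize}
\item If $k=\chi(H)$, the level of $x$ is its colour in a fixed proper colouring of $H$ with colours $1,\dots,k$.
\item If $k<\chi(H)$, the level of $x$ is the least $j$ for which $x$ is $j$-interior. Since $k^2\ge\ell$ in this case, the probability that there is no such $j$ is at most $m^{-7k^2}\le\ell^{-\ell}$.
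\end{itemize}
Let $V_0$ consist of the ends of long edges, the vertices with $t(x)>\ell$, and the vertices with no level. Then $\Ex|V_0|\le3\ell^{-\ell}N$. By Markov's inequality we can fix an outcome in which none of the following exceeds five times its mean: the size of $V_0$; the number of close pairs; the sum $\sum_x\Lambda^{4t(x)}$; and the number of $x$ for which $z$ is non-constant on the ball of radius $7\tau/\rho_0$ about $y_0(x)$.

Put two vertices of $H^-$ in the same piece if they have the same level $j$ and the same $j$-label, and both or neither have a neighbour in $V_0$. Order the pieces by increasing level. The blocks are the pieces of level $0$ that are not border pieces. All pairs within a piece are close, so~$(a)$ holds.

No edge of $H^-$ is long, and $3\tau\le\alpha\rho_k$. So Lemma~\ref{lem:round} shows that at most $2t(x)$ pieces contain a vertex within distance $3$ of $x$ in $H^-$. This proves~$(c)$ and the last part of~$(b)$.

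Let $P$ be a piece of level $j$, and fix $x_0\in P$. Any vertex $x'$ within distance $3$ of $P$ in $H^-$ satisfies $\|f(x')-f(x_0)\|_\infty\le2\rho_j+3\tau\le\alpha\rho_i$ for all $i<j$. Thus at most $2t(x_0)-2$ pieces of lower level are near to $P$. Adjacent vertices of $H^-$ of the same level $j$ have the same $j$-label, so at most one other piece of level $j$ is adjacent to $P$, and no two blocks are adjacent. By Lemma~\ref{lem:round}, the label of a piece of level $j$ near to $P$ differs from that of $P$ by $\pm1$ in at most $\ell$ coordinates. There are at most $2(2m+1)^\ell$ such pieces, and~$(b)$ follows.

Finally, let $x$ be within distance $6$ of $O$. Either $x$ is within distance $7$ of $V_0$, or a path of length at most $6$ in $H^-$ joins $x$ to a vertex that is not $0$-interior. In the second case $z$ is non-constant on the ball of radius $7\tau/\rho_0$ about $y_0(x)$. The number of such vertices $x$ is therefore at most $2\Delta^7|V_0|+5m^{-7k}N\le m^{-6k}N$.
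\end{proof}

\section{An embedding lemma for the boundary}\label{sec:boundary}

Fix the decomposition given by Proposition~\ref{prop:pieces}. We now show that any small part of $H$ can be embedded in such a way that each piece stays inside one cell.

\begin{prop}\label{prop:boundary}
Let $G$ be a two-coloured complete graph with no blue $K_s$, whose vertex set $V$ satisfies $N/\ell\le|V|\le sN$. Suppose that $V$ is partitioned into cells of a common size $u\ge\exp(-2sD^3)N$, each with blue degree at most $\exp(-2D^2)u$. Then for every $S\subset V(H)$ with $|S|\le m^{-5k}N$ there is a red embedding of $H[S]$ in $G$ that maps $S\cap P$ into a single cell, for each piece $P$.
\end{prop}

Our aim is to construct lists to which the following lemma applies.

\begin{lemma}\label{lem:lists}
Let $H'$ have maximum degree at most $\Delta$, and let $L_x$ $(x\in V(H'))$ be non-empty vertex sets in a two-coloured complete graph. Suppose that $d_B(L_x,L_y)\le1/(20\Delta)$ for every edge $xy$, and that $\sum_{x:\,v\in L_x}1/|L_x|\le1/20$ for every vertex $v$. Then there is a red embedding of $H'$ that maps each $x$ into $L_x$.
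\end{lemma}

\begin{proof}
Choose the images independently and uniformly from the lists. The bad events are that an edge becomes blue, and that two vertices have the same image. The bad events involving a given vertex have total probability at most $1/10$. So those that share a variable with a given event have total probability at most $1/5$, and the asymmetric Local Lemma (see~\cite{AS}) applies.
\end{proof}

We begin by preparing the host. The set $Z$ below will receive $V_0$ and the border pieces, and the set $A$ will receive the other pieces. A pair is \emph{heavy} if $W\ge\eta$ on it, and \emph{light} otherwise; note that $\eta=T^{-1/2}$.

\begin{lemma}\label{lem:AZ}
There is a symmetric function $W=\sum_\kappa c_\kappa\one_{X_\kappa\times Y_\kappa}$ on $V^2$, with $c_\kappa>0$, $|X_\kappa|,|Y_\kappa|\ge e^{-D}|V|$, $d_B(X_\kappa,Y_\kappa)\le e^{-T}$ and $\|W\|_T\le2s^2$, and there are disjoint sets $A,Z\subset V$, such that:
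\begin{itemize}
\item[$(a)$] $|A|\ge\ell^{-3s}|V|$ and $|Z|\ge\Delta^{-4s}|V|$, and $Z$ has blue degree at most $\Delta^{-2}|Z|$.
\item[$(b)$] If $v\in A\cup Z$ and $A'\in\{A,Z\}$, then $v$ has at most $|A'|/(2q)$ light neighbours in $A'$, and $\Ex_{a\in A'}W(v,a)\le5s^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:cover} to $V$, with $\theta=\ell^{-2}$, to obtain $W_1$ and $A_0$. Let $A_1$ be the set of vertices of $A_0$ that have at most $2\theta|A_0|$ light neighbours in $A_0$ with respect to $W_1$, so that $|A_1|\ge|A_0|/2$. By Lemma~\ref{lem:sparse} there is a set $Y\subset A_1$ of size $\lfloor\Delta^{-3s}|A_1|/2\rfloor$ and blue degree at most $4\Delta^{-3}|Y|$. Apply Proposition~\ref{prop:cover} to $Y$ to obtain $W_2$ and $Z_0\subset Y$, and define $Z_1\subset Z_0$ in the same way as $A_1$. Set $W=W_1+W_2$, where $W_2$ vanishes outside $Y^2$.

Since $Z_1\subset A_1$, at most $|A_0|/8$ vertices of $A_0$ have more than $16\theta|Z_1|$ light neighbours in $Z_1$. Delete these vertices, and all of $Y$, from $A_1$. From what remains, and from $Z_1$, delete the vertices $v$ with $\|W(v,\cdot)\|_T>4s^2$; there are at most $2^{-T}|V|$ of these. Call the resulting sets $A$ and $Z$. Then $|A|\ge|A_0|/4$ and $|Z|\ge|Z_1|/2$, which gives~$(a)$. All the light densities in~$(b)$ are at most $32\theta\le1/(2q)$, and by H\"older's inequality $\Ex_{a\in A'}W(v,a)\le4s^2(|V|/|A'|)^{1/T}\le5s^2$.
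\end{proof}

A \emph{random rectangle} for a heavy pair $(a,b)$ is chosen by taking $X_\kappa\times Y_\kappa$ with probability $c_\kappa\one_{X_\kappa\times Y_\kappa}(a,b)/W(a,b)$. A \emph{configuration} of length $j$ consists of vertices $a_1,\dots,a_j$, together with one of the rectangles containing $(a_i,a_{i'})$ for each heavy pair with $i<i'$. In a \emph{random configuration} the $a_i$ are independent and uniform in $V$, and the rectangles are then chosen independently at random.

Split the cells into \emph{classes} by intersecting them with $A$, $Z$ and $V\setminus(A\cup Z)$. Given an index $i$, and a set $J$ of other indices $j$ for which $(a_i,a_j)$ is heavy, define the \emph{list} $L(i,J)$ as follows: intersect the class of $a_i$ with the side corresponding to $a_i$ in each of the rectangles chosen for the pairs $\{i,j\}$, $j\in J$. The configuration \emph{fails} if either
\begin{itemize}
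\item some list has fewer than $\exp(-D^2)u$ elements; or
\item $d_B\big(L(i,J),L(i',J')\big)>\Delta^{-2}$ for two lists with $i'\in J$ and $i\in J'$.
\end{itemize}
The next lemma is the place where the evenness of the cover matters.

\begin{lemma}\label{lem:fail}
A random configuration of length $q$ fails with probability at most $e^{-\ell^5}$.
\end{lemma}

\begin{proof}
Fix $i$ and $J$. There are at most $3|V|/u$ classes, and $\sum_\kappa c_\kappa\le e^{2D}\Ex W\le2s^2e^{2D}$. A given class and given rectangles $\kappa_j$ $(j\in J)$ determine the list $L$, and they occur with probability at most $(|L|/|V|)\prod_j(c_{\kappa_j}/\eta)$. So the probability that $L(i,J)$ is defined and too small is at most
\[
3\exp(-D^2)\big(2s^2e^{2D}/\eta\big)^q\le e^{-D}.
\]

Now fix $i,i',J,J'$ as in the second condition. Let $\cE$ be the set of pairs $\{i,j\}$ with $j\in J$ and $\{i',j\}$ with $j\in J'$, so that $|\cE|\le2q$. Prescribe the classes of $a_i$ and $a_{i'}$, and a rectangle $\kappa_e$ for each $e\in\cE$. The tuples $(a_1,\dots,a_q)$ lying in these classes and rectangles form a product set $\bX$, whose sides $i$ and $i'$ are exactly the two lists $L$ and $L'$. The prescribed outcome has probability at most $\eta^{-2q}\Ex[\one_{\bX}]\prod_ec_{\kappa_e}$. Moreover, writing $\one_B$ for the indicator function of the blue pairs,
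\[
\Ex[\one_{\bX}]\cdot d_B(L,L')=\Ex\big[\one_{\bX}\,\one_B(a_i,a_{i'})\big].
\]
Sum over all outcomes, and write $W_e$ for the value of $W$ on the pair indexed by $e$. Counting $d_B(L,L')$ as zero when a list is undefined, we obtain
\[
\Ex\,d_B(L,L')\le\eta^{-2q}\,\Ex\Big[\one_B(a_i,a_{i'})\prod_{e\in\cE}W_e\Big]\le\eta^{-2q}\big(\Ex[\one_BW]\big)^{1/2}(2s^2)^{2q}.
\]
The second step uses $\{i,i'\}\in\cE$, the inequalities of Cauchy--Schwarz and H\"older, and the bound $\|W\|_{4q}\le2s^2$. As $\Ex[\one_BW]\le e^{-T}\Ex W\le2s^2e^{-T}$, Markov's inequality shows that $d_B(L,L')>\Delta^{-2}$ with probability at most $e^{-T/3}$. A union bound over the at most $2q^24^q$ choices of indices and sets completes the proof.
\end{proof}

There are too many pieces for a union bound, so we shall avoid failures one piece at a time. Call a configuration of length $j\le q$ \emph{safe} if a random configuration of length $q$, conditioned to start with it, fails with probability at most $\exp(4j\ell^3-\ell^5)$. The empty configuration is safe by Lemma~\ref{lem:fail}. A safe configuration does not fail, since failure passes to extensions. By Markov's inequality,
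\begin{equation}\label{eq:safe}
\text{a random one-step extension of a safe configuration is unsafe with probability}\le e^{-4\ell^3}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
Set $A_P=Z$ if $P$ is a border piece, and $A_P=A$ otherwise. We go through the pieces in order. For each piece $P$ we choose a vertex $a_P\in A_P$, and a rectangle for each earlier near piece $P'$ such that $(a_{P'},a_P)$ is heavy. A \emph{cluster} is a set of at most $q$ pairwise near pieces. Each cluster thus acquires a configuration, and we shall ensure that all of these are safe.

To treat $P$, choose $a_P$ uniformly from those vertices of $A_P$ that form a heavy pair with $a_{P'}$ for every earlier adjacent piece $P'$. By Proposition~\ref{prop:pieces}$(b)$ and Lemma~\ref{lem:AZ}$(b)$, at least half of $A_P$ is available. Then choose the rectangles independently at random. Each vertex is chosen as $a_P$ with probability at most $2\Delta^{4s}/|V|$. So by~\eqref{eq:safe}, a given cluster with last piece $P$ becomes unsafe with probability at most $2\Delta^{4s}e^{-4\ell^3}$. There are at most $(e^{\ell^2}+1)^q\le e^{3\ell^3}$ such clusters, so with probability at least $1/2$ all of them are safe. We make our choice for $P$ conditionally on this event.

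For $x\in V_0$, set $L_x=Z$. For $x$ in a piece $P$, let $L_x$ be the list of $a_P$ determined by all the other pieces in the cluster $\cP(x)$. Then $L_x$ is contained in $A_P$ and in the cell of $a_P$, and $|L_x|\ge\exp(-D^2)u$. We claim that
\begin{equation}\label{eq:edges}
d_B(L_x,L_y)\le\Delta^{-2}\quad\text{for every edge $xy$ of }H.
\end{equation}
If $x\in V_0$, then $L_y\subset Z=L_x$, and we use the blue degree of $Z$. If $x$ and $y$ are in the same piece, we use the blue degree of the cell that contains both lists. In the remaining case~\eqref{eq:edges} holds because the configuration of the cluster $\cP(x)\cup\cP(y)$ does not fail.

It remains to show that the lists are well spread. For $v\in V$, put
\[
\lambda_x(v)=\frac{\one[v\in L_x]}{|L_x|}\qquad\text{and}\qquad\lambda(v)=\sum_{x\in S\setminus V_0}\lambda_x(v).
\]
Conditionally on the past, any event concerning the choices made for $P$ is at most $4$ times as likely as it would be if $a_P$ were uniform in $A_P$ and no conditioning took place. Consider for a moment the model in which all the $a_P$ are independent and uniform in $A_P$. In this model $\lambda_x(v)$ vanishes unless $v\in A_P$, where $x\in P$. For such $v$, we sum over the rectangles as in Lemma~\ref{lem:fail}. The probability $|L_x|/|A_P|$ that $a_P$ lies in the list cancels the denominator of $\lambda_x(v)$, and we get
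\[
\Ex\lambda_x(v)\le\frac1{|A_P|}\prod_{P'\in\cP(x)\setminus\{P\}}\frac{\Ex_{a\in A_{P'}}W(v,a)}{\eta}\le\frac{(5s^2/\eta)^{|\cP(x)|-1}}{|A_P|}.
\]
Set $b(x)=\Lambda^{|\cP(x)|}/|A_P|$. Since $20s^2/\eta\le\Lambda$, the actual process satisfies
\begin{equation}\label{eq:product}
\Ex\prod_i\lambda_{x_i}(v)\le\prod_ib(x_i)\quad\text{whenever the sets $\cP(x_i)$ are pairwise disjoint.}
\end{equation}
The border pieces contain at most $\Delta|V_0|$ vertices. So by Proposition~\ref{prop:pieces}$(a)$ and~$(c)$ and the Cauchy--Schwarz inequality,
\[
\sum_{x\in S\setminus V_0}b(x)\le\frac{(m^kN|S|)^{1/2}}{|A|}+\frac{(m^kN\Delta|V_0|)^{1/2}}{|Z|}\le10^{-3}.
\]
Expand $\lambda(v)^m$ as a sum over tuples $(x_1,\dots,x_m)$. Given $x_1,\dots,x_{i-1}$, there are at most $mq(\Delta+1)M_1$ vertices $x_i$ for which $\cP(x_i)$ meets an earlier $\cP(x_j)$. We bound the corresponding factors by $\exp(D^2)/u$, and apply~\eqref{eq:product} to the others. This gives
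\[
\Ex\lambda(v)^m\le\Big(10^{-3}+mq(\Delta+1)M_1\exp(D^2)/u\Big)^m\le500^{-m}.
\]
Hence there is an outcome in which at most $5^{-m}|V|$ vertices have $\lambda(v)>1/100$. This number is less than half the size of any list. Delete these vertices from every list. Now the densities in~\eqref{eq:edges} are at most $4\Delta^{-2}$, and the sums in Lemma~\ref{lem:lists} are at most $1/50+2|V_0|/|Z|\le1/20$. That lemma gives the required embedding.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $\chi=\chi(F)$ and $\sigma=\sigma(F)$, and let $G$ be a two-coloured complete graph on $(\chi-1)(N-1)+\sigma$ vertices with no blue $F$, and hence no blue $K_s$. By~\eqref{eq:good} it is enough to find a red copy of $H$. We first locate a set of at least $N$ vertices in which to look.

Set $u=\lfloor\exp(-(s+1)D^3)N\rfloor$ and $\gamma=1/(16s)$. Using Lemma~\ref{lem:sparse} repeatedly, remove disjoint \emph{cells} of size $u$ and blue degree at most $\exp(-D^3)u$, until at most $\Delta^{-6}N$ vertices remain. We call these last vertices \emph{spare}. The number $K$ of cells is at most $\exp(2sD^3)$.

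A \emph{sparse pair} between two distinct cells consists of a subset of each, both of size at least $e^{-D}u$, with blue density at most $\Delta^{-2}$. The two cells are \emph{linked} if a sparse pair remains after any $4\gamma u$ vertices are deleted from each.

\begin{lemma}\label{lem:unlinked}
No $\chi$ cells are pairwise unlinked. If $\chi-1$ cells are pairwise unlinked, then no $\sigma$ spare vertices have $u/2$ common blue neighbours in each of them.
\end{lemma}

\begin{proof}
Given at most $\chi$ pairwise unlinked cells, we can destroy all sparse pairs between them by deleting at most $u/4$ vertices from each. In the second case, also restrict to the common blue neighbourhood of the $\sigma$ vertices. At least $u/4$ vertices remain in each cell, and we split them into $s$ nearly equal sets. Lemma~\ref{lem:EH} with $\eps=\Delta^{-2}$ now gives a blue copy of $F$ in the first case, and of $F$ minus a colour class of size $\sigma$ in the second. Both are impossible.
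\end{proof}

\begin{lemma}\label{lem:hub}
There are families of cells $\cQ\subset\cS$, and disjoint sets $X_U$ $(U\in\cS)$ of spare vertices, such that:
\begin{itemize}
\item[$(a)$] $|\cQ|u\ge cN$, where $c=c(s)>0$. For any $U\in\cQ$ and $U'\in\cS$, at least $|\cQ|/(4s)$ cells of $\cQ$ are linked to both $U$ and $U'$.
\item[$(b)$] $|X_U|\le\Delta^{-5}u$, and each vertex of $X_U$ has at least $u/(2s)$ red neighbours in $U$.
\item[$(c)$] $\sum_{U\in\cS}(u+|X_U|)\ge N$.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{hub} is a family $\cQ$ of cells, each of which is unlinked to at most $|\cQ|/(8s)$ of the others. A cell is \emph{attached} to $\cQ$ if it is linked to at least $|\cQ|/(2s)$ cells of $\cQ$. A spare vertex is \emph{attached} to $\cQ$ if it has at least $u/(2s)$ red neighbours in each of at least $|\cQ|/(2s)$ cells of $\cQ$.

Choose hubs $\cQ_1,\cQ_2,\dots$ in turn, each among the cells that are not attached to an earlier hub. Stop when there are $\chi-1$ hubs, or fewer than $K/(2s)$ unattached cells. The graph of unlinked pairs is $K_\chi$-free, so by Lemma~\ref{lem:sparse} each hub can be taken to have at least $(8s)^{-s}K/(2s)$ cells.

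We claim that the cells and spare vertices attached to one of the hubs cover at least $N$ vertices. Suppose first that we stop with at most $\chi-2$ hubs. Then some hub has at least $(1-1/(2s))K/(\chi-2)$ attached cells, and these suffice.

Suppose instead that there are $\chi-1$ hubs. If a cell were attached to none of them, we could greedily choose cells from $\cQ_{\chi-1},\dots,\cQ_1$, in this order, to get $\chi$ pairwise unlinked cells. If $\sigma$ spare vertices were attached to none of them, we could choose in the same way $\chi-1$ pairwise unlinked cells in which each of these vertices has fewer than $u/(2s)$ red neighbours. Both contradict Lemma~\ref{lem:unlinked}. So at least $(\chi-1)(N-1)+1$ vertices are covered, and the claim follows by the pigeonhole principle.

Let $\cQ$ be this hub, and let $\cS$ be the family of cells attached to it. Assign each attached spare vertex in turn to the least loaded cell of $\cQ$ in which it has at least $u/(2s)$ red neighbours. This defines the sets $X_U$, with $|X_U|\le2s\Delta^{-6}N/|\cQ|+1\le\Delta^{-5}u$.
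\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep the notation of Proposition~\ref{prop:pieces} and Lemma~\ref{lem:hub}. Let \emph{layer} $i$ be the set of vertices of $H$ at distance $i$ from $O$. Since $H$ is connected and has more than $M_1$ vertices, every block meets layer $1$. Call a block $P$ \emph{thin} if more than $|P|/\ell$ of its vertices lie in layers $1$ to $6$, and \emph{thick} otherwise.

\smallskip\noindent\textbf{Step 1: The boundary.}
Let $S$ be the union of layers $0$ to $6$ and the thin blocks, so that $|S|\le(\ell+1)m^{-6k}N\le m^{-5k}N$. Select $\lfloor\gamma u\rfloor$ vertices from each cell of $\cQ$, and use Proposition~\ref{prop:boundary} to embed $H[S]$ in the selected vertices. For each thick block $P$, the set $S\cap P$ is mapped into one cell of $\cQ$, which we call the \emph{home} of $P$.

We retain the embedding only on the set $S_0$ formed by $O$, layer $1$ and the thin blocks. We \emph{assign} each vertex of $S_0$ or of layer $2$ to the cell into which it was mapped. At most $\gamma u$ vertices are assigned to any cell in this way.

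\smallskip\noindent\textbf{Step 2: Distributing the blocks.}
A \emph{route} for a thick block $P$ consists of a \emph{target} cell in $\cS$, and a \emph{middle} cell in $\cQ$ that is linked to both the home and the target. We assign the vertices of $P$ in layers $3$ and $4$ to the middle cell, and those in layers $5$ and above to the target.

We require that no cell receives more than $\gamma u$ vertices in the role of a middle cell. Layers $3$ and $4$ have at most $m^{-6k}N$ vertices, and $|P|\le M_1\le\gamma u/2$. So by Lemma~\ref{lem:hub}$(a)$, any block can be routed to any target without violating this requirement, however the other blocks are routed.

Let $n_U$ be the number of vertices assigned to $U\in\cS$, and call $u+|X_U|$ the \emph{capacity} of $U$. Choose the routes to minimise the total excess $\sum_U\max\{n_U-u-|X_U|,0\}$. We claim that no cell exceeds its capacity by more than $KM_1$. If $U$ did, then by Lemma~\ref{lem:hub}$(c)$ some cell $U'$ would be at least $M_1$ below its capacity. The cell $U$ must be the target of some block $P$. Re-routing $P$ to $U'$ lowers the excess at $U$ by at least $(1-1/\ell)|P|$, creates none at $U'$, and adds at most $|P|/\ell$ at the new middle cell. This contradicts minimality. So the total excess is at most $K^2M_1\le\Delta^{-5}u$.

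\smallskip\noindent\textbf{Step 3: Exact balancing.}
If $n_U\ge0.9u$, then at least $u/2$ of the vertices assigned to $U$ lie in layers $7$ and above. Choose at least $u/(4\Delta^2)$ of these, pairwise at distance at least $3$, and call them the \emph{movers} of $U$. All neighbours of these movers are assigned to $U$.

While some cell is over capacity, take a shortest path of links in $\cS$ from it to a cell that is below capacity. Along each link of the path, reassign one unused mover from the earlier cell to the later one. This lowers the total excess by one, so there are at most $\Delta^{-5}u$ rounds. In particular, every cell that has to supply a mover initially had $n_U\ge0.9u$, and does not run out. Finally, for each cell $U$ that now has more than $u$ vertices assigned to it, embed the appropriate number of further movers of $U$ at distinct vertices of $X_U$. After this, at most $u$ vertices are assigned to each cell.

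Call an edge of $H$ \emph{crossing} if its ends are assigned to different cells and are not both in $S_0$. A crossing edge joins layers $2$ and $3$, or joins layers $4$ and $5$, or meets a reassigned mover. So each component of the graph of crossing edges avoids $S_0$, lies inside a block, and is assigned to two linked cells.

Call a vertex \emph{special} if it lies in $S_0$, lies on a crossing edge, or is adjacent to a mover that was embedded at a spare vertex. The number of special vertices assigned to any cell is at most
\[
2\gamma u+3u/\ell+3(\Delta+1)\Delta^{-5}u\le3\gamma u.
\]

\smallskip\noindent\textbf{Step 4: Completing the embedding.}
Every vertex will be embedded in the cell to which it is assigned. First embed greedily the neighbours of the movers that were sent to spare vertices. This is possible because each $v\in X_U$ has at least $8\gamma u$ red neighbours in $U$. Of these, at most $3\gamma u$ are in use, and at most $\Delta\exp(-D^3)u$ are joined in blue to the image of another neighbour.

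Next take the components of the graph of crossing edges one at a time. The two cells of such a component are linked, so their unused vertices contain a sparse pair. Give each vertex of the component, as its list, the appropriate side of this pair, minus the blue neighbourhoods of its previously embedded neighbours. Those neighbours lie in the same cell, so at least half of the side remains. The blue density between the lists of adjacent vertices is at most $4\Delta^{-2}$, whether they lie in different cells or in the same one. The sums in Lemma~\ref{lem:lists} are at most $2M_1e^D/u\le1/20$, so that lemma embeds the component.

Each remaining vertex has all of its neighbours assigned to its own cell, and we finish with the swapping argument of Sauer and Spencer~\cite{SS}. Fix a cell $U$, and let $d=\exp(-D^3)u$. After adding isolated vertices, we may assume that the remaining vertices assigned to $U$ are exactly as numerous as the unused vertices of $U$, of which there are at least $u/2$. Choose a bijection between these two sets that sends as few edges of $H$ as possible to blue edges.

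Suppose that one of the remaining vertices, $x$, lies on a blue edge. Consider the other remaining vertices $x'$ assigned to $U$. At most $\Delta$ of them are adjacent to $x$. At most $\Delta d$ of them have an image that is joined in blue to the image of a neighbour of $x$. At most $\Delta d$ of them have a neighbour whose image is joined in blue to the image of $x$. So some $x'$ is of none of these kinds, and swapping the images of $x$ and $x'$ makes all edges at both vertices red. This contradicts our choice of bijection, so the copy of $H$ is red.
\end{proof}

We finish with the applications and the examples from the Introduction.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We check in each case that $H$ is $(M,\delta)$-fragile. For~$(a)$, take an infinite sequence of independent uniformly random automorphisms, and group the vertices according to the first image of $S$ that contains them. An edge is cut only if the first image that meets it contains just one of its ends. By edge-transitivity, this has probability at most $e(S,V(H)\setminus S)/e(S)$.

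For~$(b)$, partition the vertices according to their values in a random set of $\lfloor2(\log\Delta)^C\rfloor$ coordinates. For~$(c)$, suppose that the bags have size at most $w$. Root the tree, and repeatedly delete a lowest bag whose subtree contains more than $M$ undeleted vertices, setting aside the components below it. This leaves components of size at most $M$ after at most $wN/M$ vertices have been deleted. Making these vertices singletons, we cut at most $\Delta wN/M\le M$ edges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Both examples follow Brandt's idea~\cite{Br} of using a blow-up of a small triangle-free graph as the blue graph.

$(a)$ Let $X$ be a cubic graph on at least $1/\eps$ vertices whose spectral gap is bounded below by an absolute constant, and let $X^n$ be its $n$th Cartesian power. By the Poincar\'e and Efron--Stein inequalities, every $1$-Lipschitz function on $X^n$ has variance $O(n)$. So there is an integer $b=\Theta(\sqrt n)$, independent of $X$, such that any two sets of density at least $1/50$ in $X^n$ are within distance $b$. Let $H$ have vertex set $V(X^n)\times\{0,1\}$, and join $(x,0)$ to $(y,1)$ if $x$ and $y$ are within distance $b$. Its degrees are at most $\Delta=(3n+1)^b$. Partitioning by the value of one random coordinate gives parts of size at most $\eps N$, and cuts each edge with probability at most $b/n=O(\log\log\Delta/\log\Delta)$.

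Arrange five red cliques of order $\lceil2N/5\rceil$ in a cycle. Colour the edges between consecutive cliques red and all others blue, so that there is no blue triangle. Given a red copy of $H$, call a clique \emph{large} for one side of $H$ if it contains at least $N/100$ vertices of that side. Each side has at least two large cliques, and large cliques for opposite sides are equal or consecutive. So both sides have the same two large cliques and no others. These two cliques then contain at least $0.94N$ vertices, which is impossible.

$(b)$ Let $X$ be a connected $(\Delta-1)$-regular bipartite graph on $2n$ vertices whose non-trivial eigenvalues are $O(\sqrt\Delta)$. Then any two sets of $C_1n/\sqrt\Delta$ vertices on opposite sides are joined by an edge, where $C_1$ is an absolute constant. Set $g=\lceil\Delta^{1/20}\rceil$, and form $H$ by joining $g^2$ copies of $X$ in a chain with disjoint edges. Grouping the copies into randomly shifted intervals of length $g$ shows that $H$ is $(N/g,1/g)$-fragile.

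Alon~\cite{Alon} constructed triangle-free graphs on $K=\Theta(\Delta^{2/5})$ vertices in which any two sets of size $C_2K^{2/3}$ are joined by an edge, for an absolute constant $C_2$. Blow up each vertex of such a graph to $\lceil2N/K\rceil$ vertices, colour the resulting edges blue, and colour all other pairs red. Given a red copy of $X$, call a class \emph{large} for a side if it contains at least $C_1n/\sqrt\Delta$ vertices of that side. The large classes for each side contain $(1-o(1))n$ of its vertices. No blue edge joins large classes for opposite sides, so one side has $O(K^{2/3})$ large classes. These contain only $O(NK^{-1/3})=o(n)$ vertices, a contradiction.
\end{proof}

\end{document}
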